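\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\def\M{{\mathcal V}}
\def\N{{\mathcal N}}
\def\Hh{{\mathcal H}}
\def\U{{\mathcal U}}
\def\R{{\mathbb R}}
\def\so{\mathfrak{so}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\lb{\bar\ell}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\em Proof.\/}\hspace{3mm}}
\def\fin{\hfill\rule{2.5mm}{2.5mm}\medskip}
\def\step#1{\smallskip\noindent{\em #1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title{$k$th-order symmetric and recurrent Lorentzian manifolds:\\ classification for every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
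\maketitle

\begin{abstract}
We classify locally, for every order $k$ and every dimension, the Lorentzian manifolds whose curvature satisfies $\nabla^kR=A\otimes R$. If $\nabla^kR=0$, the manifold is locally symmetric or is locally the product of a Riemannian symmetric space and a plane wave with polynomial profile. Otherwise it is recurrent, or it is a plane wave whose profile solves one scalar linear differential equation of order $k$. Two conjectures made by Senovilla in 2006 follow.
\end{abstract}

\noindent Keywords: Symmetric spaces, recurrent curvature, parallel null vector fields, plane waves.

\noindent MSC: 53B30, 53C29, 53C35, 53C50

\section{Introduction}

This paper determines the Lorentzian manifolds $(\M,g)$ whose Riemann tensor obeys
\be
\nabla^kR=A\otimes R \label{rec}
\ee
for some $k\geq1$ and some covariant $k$-tensor field $A$. They are called {\em $k$-recurrent}, and {\em $k$-symmetric} when $\nabla^kR=0$. The earlier work can be summarized as follows.
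\begin{itemize}
\item For $k=1$ the classifications are due to Cahen and Wallach \cite{CW} in the symmetric case and to Walker \cite{Wa} in the recurrent one.
\item A $k$-symmetric Riemannian manifold is locally symmetric \cite{NO,Ta}. Recently Senovilla \cite{S26} showed that the only other $k$-recurrent Riemannian manifolds are flat extensions of surfaces.
\item Senovilla \cite{S08} proved that a simply connected 2-symmetric Lorentzian manifold is locally symmetric or carries a parallel null vector field. He conjectured the same for every $k$ (his Conjecture 1). He also conjectured that a simply connected $k$-recurrent Lorentzian manifold without a recurrent null vector field is recurrent (his Conjecture 2).
\item The 2-symmetric spacetimes were classified by Blanco, S\'anchez and Senovilla \cite{BSS} and by Alekseevsky and Galaev \cite{AG}. Galaev \cite{Ga} classified the 3-symmetric ones and left $k\geq4$ open.
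\item For $A\neq0$, Kaigorodov \cite{Kai} and Senovilla \cite{S23} obtained strong algebraic restrictions on $R$, as well as examples. The case of order two in dimension four was solved in \cite{MT}. We know of no classification in general dimension for any $k\geq2$.
\end{itemize}

Our main result is the complete local list of solutions of (\ref{rec}), given in Theorems \ref{symm} and \ref{recurrent}. Besides the symmetric and the recurrent spaces, it contains only plane waves, which in the $k$-symmetric case may be multiplied by a Riemannian symmetric space. Both conjectures follow, with recurrence understood in the usual way at the zeros of $R$. No completeness, analyticity or genericity is assumed.

The method of \cite{AG,Ga} describes the holonomy-invariant values of $\nabla^{k-1}R$, which becomes harder as $k$ grows. We use instead two facts in which the value of $k$ plays no role. A tensor with a vanishing higher derivative is killed by a power of the operator $T\mapsto R\cdot T$, and it is polynomial along geodesics. For $A\neq0$ the main additional difficulty is to prove that a curvature tensor of type N has a parallel null direction (Proposition \ref{typeN}).

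Throughout, manifolds are smooth and connected, $n=\dim\M$, and $g=\la\cdot,\cdot\ra$ has signature $(-,+,\dots,+)$. Vectors and one-forms are identified by $g$. In $\nabla^jT(Z_1,\dots,Z_j)$ the first argument belongs to the last derivative taken.

\section{Higher-order conditions on the curvature. General results}

\subsection{Null directions and waves}

Let $V$ be a tangent space. We identify $\Lambda^2V$ with $\so(V)$ through $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. Then $R(X\wedge Y)=R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is a self-adjoint endomorphism of $\Lambda^2V$, and also an element of $W=\Lambda^2V\otimes\Lambda^2V$. We write $R(X,Y,Z,Z')=\la R(X,Y)Z,Z'\ra$.

Given a null vector $\ell\neq0$, a {\em null frame} $(\ell,\lb,e_1,\dots,e_{n-2})$ consists of a null $\lb$ with $\la\ell,\lb\ra=1$ and an orthonormal basis $e_i$ of $\{\ell,\lb\}^\perp$. Put
$$
Q=\ell^\perp/\R\ell,\qquad \n=\ell\wedge\ell^\perp .
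$$
The space $Q$ is Euclidean. If $R(\cdot,\cdot)\ell=0$, then $R$ preserves $\Lambda^2\ell^\perp$, kills $\n$, and induces a curvature tensor $R^0$ on $Q$. We say that $R$ is of {\em type N} if it takes values in $\n$, that is,
$$
R=\sum B_{ij}\,(\ell\wedge e_i)\otimes(\ell\wedge e_j)
$$
for a symmetric endomorphism $B$ of $Q$. If $R\neq0$, it determines the line $\R\ell$.

A manifold with a parallel null vector field $\ell$ and curvature of type N relative to $\ell$ is a {\em pp-wave}. Locally \cite{Sch,Le},
\be
g=2\,du\,dv+2H(u,x)\,du^2+|dx|^2,\qquad x\in\R^{n-2},\quad \ell=\p_v, \label{pp}
\ee
and $B$ is, up to a fixed sign, the Hessian of $H$ in $x$. It is a {\em plane wave with profile $a$} if $H=\sum a_{ij}(u)x^ix^j$ with $a$ symmetric. In that case $\nabla^jR$ is $du^{\otimes j}$ times the tensor obtained from $R$ by replacing $a$ with $a^{(j)}$.

The substitution $x\to x+c(u)$, $v\to v-c'(u)\cdot x+d(u)$ replaces $H$ by $H(u,x+c)-c''\cdot x$ plus an arbitrary function of $u$. It removes the affine terms of an $H$ that is quadratic in $x$. It also removes the terms $c_i(u)x^i$ for variables $x^i$ that occur nowhere else in $H$.

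\subsection{Iterating the curvature operator}

Fix an algebraic curvature tensor $R$ with values in a subalgebra $\g\subset\so(V)$. For $s$ in a finite-dimensional $\g$-module $\mathcal E$, define $Ds\in\Lambda^2V^*\otimes\mathcal E$ by $Ds(\omega)=R(\omega)\cdot s$. The operator $D$ can be iterated and commutes with $\g$-equivariant maps. We call $s$ {\em $D$-nilpotent} if $D^js=0$ for some $j$. For $s=R$ this is Kaigorodov's generalization of semi-symmetry \cite{Kai,S23}.

A tensor field $T$ has {\em finite order} if $\nabla^jT=0$ for some $j$. This property is preserved by sums, products, contractions and $\nabla$. The components of such a field in a parallel frame along a geodesic are polynomials in the affine parameter. By the Ricci identity $D^jT$ is an alternation of $\nabla^{2j}T$, so a field of finite order is $D$-nilpotent at each point.

\begin{lemma}\label{D}
Let $D^js=0$.
\begin{enumerate}
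\item If $\mathcal E$ has a $\g$-invariant positive-definite scalar product, then $Ds=0$.
\item If $R(\omega)=b\,\omega$ with $b\neq0$, complex $b$ and $\omega$ being allowed, then $\omega^j\cdot s=0$. Thus $\omega\cdot s=0$ if $\omega$ acts semisimply on $\mathcal E$. If $s$ is a tensor, it is annihilated by the semisimple part of $\omega$.
\end{enumerate}
\end{lemma}
\proof By definition,
\be
D^{i+1}s(\omega,\dots,\omega)=R(\omega)\cdot\big(D^is(\omega,\dots,\omega)\big)-\sum D^is(\omega,\dots,[R(\omega),\omega],\dots,\omega). \label{iter}
\ee
In case (ii) this gives $D^js(\omega,\dots,\omega)=b^j\omega^j\cdot s$. The last assertion holds because tensor representations respect the Jordan decomposition.

For (i), solve $\dot\omega=-[R(\omega),\omega]$ with arbitrary $\omega(0)$. Let $G(t)$ be the curve of isometries of $\mathcal E$ with $G(0)=1$ and $\dot G=G\circ R(\omega)$. By (\ref{iter}), the $i$th derivative of $G(t)s$ is $G\,D^is(\omega,\dots,\omega)$. So $G(t)s$ is a polynomial curve of constant norm, and is therefore constant. Its derivative at $0$ is $Ds(\omega(0))$.\fin

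\begin{lemma}\label{screen}
If $R$ is $D$-nilpotent, $R(\cdot,\cdot)\ell=0$ and $R^0=0$, then $R$ is of type N.
\end{lemma}
\proof Define $L:Q\to\so(Q)$ by $\la L(X)Y,Z\ra=R(\lb,X,Y,Z)$. On tensors with $R(\cdot,\cdot)\ell=0$ and $R^0=0$, the map $R\mapsto L$ is independent of $\lb$ and equivariant under the stabilizer of $\ell$. Hence $L$ is $D$-nilpotent, and Lemma \ref{D}(i) gives $L(X)\cdot L=0$, that is,
$$
[L(X),L(Y)]=L(L(X)Y).
$$
This forces $L=0$, a fact also used in \cite{Ga}. Indeed, every $L(X)$ preserves $\ker L$ and $P=(\ker L)^\perp$. For $X\in P$ we get $L(X)X\in P\cap\ker L=0$. So $\la L(X)Y,Z\ra$ is totally skew on $P$, and it vanishes there by the first Bianchi identity. That identity also gives $\la L(X)Y,Z\ra=0$ for $Y,Z\in\ker L$. Thus $L=0$, all values of $R$ act trivially on $Q$, and they lie in $\n$.\fin

We write $\xi\wedge R=0$ to mean that $R$ takes values in $\xi\wedge V$. For non-null $\xi$, compare the next lemma with the exclusion of ``type ${\rm I}_\epsilon$'' in \cite{Kai,S23}.

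\begin{lemma}\label{alg}
Let $R\neq0$ be $D$-nilpotent, with $\xi\wedge R=0$ for some $\xi\neq0$. Then either $R$ is of type N, or $R=\kappa\,\omega\otimes\omega$ with $\omega$ the area element of a non-degenerate plane.
\end{lemma}
\proof Suppose first that
\begin{center}
$(*)$\quad $R(\omega)=b\,\omega$ with $b\neq0$, where $\omega=\xi\wedge e$ spans a non-degenerate, possibly complex, plane.
\end{center}
Then $\omega$ is semisimple, so $\omega\cdot R=0$ by Lemma \ref{D}(ii). If $\xi$ is not null, $\omega\xi$ is independent of $\xi$ and $(\omega\xi)\wedge R=0$, so the image of $R$ is spanned by $\omega$. If $\xi$ is null, $\omega$ acts on $\xi\wedge V$ with eigenvalue $0$ on $\omega$ and a single non-zero eigenvalue on $\n$. So the only invariants in $(\xi\wedge V)^{\otimes2}$ are the multiples of $\omega\otimes\omega$. In both cases the second alternative holds. From now on we assume that $(*)$ fails.

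\step{Case 1: $\xi$ is not null.} Write $R(\xi\wedge X)=\xi\wedge SX$, with $S\neq0$ self-adjoint on $\xi^\perp$. If $S$ were diagonalizable over $\mathbb C$, its eigenspaces would be non-degenerate and $(*)$ would hold. So $\xi$ is spacelike and $S\ell=b_0\ell$ for a real null $\ell$ \cite[pp.~261--262]{ON}.

Conjugate $S$ by boosts in a plane ${\rm span}(\ell,\lb)\subset\xi^\perp$ and pass to the limit. The limit is diagonalizable and equals $b_0$ on that plane. The corresponding curvature tensor is still $D$-nilpotent. If $b_0\neq0$ it would satisfy $(*)$ and have rank at least two, which we have seen is impossible. Hence $S\ell=0$ and $R(\cdot,\cdot)\ell=0$.

A non-zero eigenvalue of the symmetric map induced by $S$ on $(\ell^\perp\cap\xi^\perp)/\R\ell$ would give a spacelike eigenvector of $S$, and hence $(*)$. So this map vanishes, $R^0=0$, and Lemma \ref{screen} applies.

\step{Case 2: $\xi=\ell$ is null.} Take $\g=\ell\wedge V$, and define the two-form $\lambda$ by $R(\omega)\ell=\lambda(\omega)\ell$. It is an equivariant image of $R$, hence $D$-nilpotent. By self-adjointness, $\lambda=\pm R(\ell\wedge\lb)$ for every choice of $\lb$. If $\lambda\notin\n$, then $\lambda$ is a multiple of some $\ell\wedge\lb$, which gives $(*)$. So $\lambda\in\n$, and therefore $R(\omega)\cdot\lambda=\lambda(\omega)\lambda$. It follows that $D^j\lambda=j!\,\lambda^{\otimes(j+1)}$. Thus $\lambda=0$ and $R$ takes values in $\n$.\fin

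\subsection{Identities in $k$-recurrent manifolds}

The first lemma is due to Kaigorodov \cite{Kai}; see also \cite{S23}.

\begin{lemma}\label{kai}
Under (\ref{rec}), every one-form $\xi=A(Z_1,\dots,Z_{k-1},\cdot)$ satisfies $\xi\wedge R=0$. If $k\geq2$, then $\nabla^{k-2}DR=0$, so $R$ is $D$-nilpotent.
\end{lemma}
\proof The first claim is the $(k-1)$th derivative of the second Bianchi identity. Alternating (\ref{rec}) in its last two derivative arguments gives $\nabla^{k-2}DR(Z_1,\dots,Z_{k-2})=\beta\otimes R$ for a two-form $\beta$. Now
$$
\la DR(\omega)\,\omega,\omega\ra=-2\la[R(\omega),\omega],R(\omega)\ra=0
$$
for all $\omega$, and this linear identity passes to the derivatives of $DR$. So the polynomial $\beta(\omega)\la R(\omega),\omega\ra$ vanishes identically, and $\beta\otimes R=0$.\fin

\begin{lemma}\label{U}
Under (\ref{rec}), the values of $R,\nabla R,\dots,\nabla^{k-1}R$ span a parallel subbundle $\U$ of $W$.
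\end{lemma}
\proof In a parallel frame along a curve, the $W$-valued components of these tensors solve a homogeneous linear system with scalar coefficients. A parallel linear form on $W$ that kills all of them at one point therefore kills them along the whole curve.\fin

Let $\N=\{T:R(T,\cdot)=0\}$ be the nullity. Where it has constant rank, each $T\in\N$ defines the splitting tensor $C_TX=\nabla_XT \bmod\N$. The next lemma is a version, for arbitrary rank, of the nilpotency lemma of \cite{S26}.

\begin{lemma}\label{nullity}
Assume (\ref{rec}) on an open set where $R\neq0$ and $\N$ has constant rank. Then $\N$ is autoparallel, and each $C_T$ is a nilpotent endomorphism of $T\M/\N$.
\end{lemma}
\proof For a section $T$ of $\N$, the second Bianchi identity reads
\be
(\nabla_TR)(X,Y)=-R(\nabla_XT,Y)-R(X,\nabla_YT). \label{bian}
\ee
Applying both sides to another section $T'$ of $\N$ gives $\nabla_TT'\in\N$.

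Take a geodesic tangent to $\N$, with velocity $T$, and use a parallel frame. Since $R(T,\cdot)=0$, we have $\dot C_T=-C_T^2$. So $C_T(t)=C(1+tC)^{-1}$ with $C=C_T(0)$, and (\ref{bian}) integrates to
$$
R(t)\big((1+tC)X,(1+tC)Y\big)=R(0)(X,Y).
$$
Inserting $T$ into $\xi\wedge R=0$ shows that $A(\dots,T)=0$. Hence $R(t)$ is a polynomial, and the last identity holds for all complex $t$. If $CX=\lambda X$ with $\lambda\neq0$, the value $t=-1/\lambda$ gives $R(0)(X,\cdot)=0$. So $X=0$ modulo $\N$.\fin

\section{Lorentzian $k$-symmetry and $k$-recurrence}

\subsection{Holonomy and the parallel null vector field}

The homothety at the end of the following proof is the classical device of \cite{NO,Ta}, also used in \cite{S08}. The grading argument is familiar from \cite{BI}.

\begin{prop}\label{null}
A $k$-symmetric Lorentzian manifold that is not locally symmetric has a parallel null vector field near each point.
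\end{prop}
\proof Let $r\geq1$ be the largest integer with $P=\nabla^rR\not\equiv0$. Then $P$ is parallel and nowhere zero.

If $n=2$, write $R=\kappa\,\omega\otimes\omega$. Lemma \ref{D}(ii) gives $\omega\cdot\nabla R=0$, hence $d\kappa=0$, wherever $\kappa\neq0$. So $\kappa$ is constant, and we must have $n\geq3$.

Let $\h$ be the holonomy algebra of a simply connected neighbourhood of the point. If $\h$ preserves a proper non-degenerate subspace, a smaller neighbourhood is a product \cite{Wu}. Its Riemannian factor is locally symmetric \cite{Ta}, and we conclude by induction on $n$. So assume that there is no such subspace and, for a contradiction, that $\h$ annihilates no null vector.

We claim that $\so(V)\cdot P=0$. If $\h$ is irreducible, then $\h=\so(V)$ \cite{DO} and the claim is clear. Otherwise $\h$ preserves a null line, and $h\ell=\ell$ for some $h\in\h$. Let $\g\supset\h$ consist of the elements of $\so(V)$ that preserve this line and annihilate $P$. Choose $\lb$ with $h\lb=-\lb$. Then $h$ is the sum of the boost $\beta=\ell\wedge\lb$ and a rotation commuting with it. These act semisimply on tensors, with real and imaginary eigenvalues respectively, so $\beta\in\g$.

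Decomposing under ${\rm ad}\,\beta$ gives $\g=\g_0\oplus(\ell\wedge F)$, where $\g_0$ commutes with $\beta$ and $F\subset\{\ell,\lb\}^\perp$ is $\g_0$-invariant. The non-degenerate space ${\rm span}(\ell,\lb)\oplus F$ is $\g$-invariant, so it equals $V$. Thus $P$ is a highest weight vector of weight zero for each algebra ${\rm span}(\ell\wedge e_i,\beta,\lb\wedge e_i)\cong\mathfrak{sl}_2$. These algebras therefore annihilate $P$, and they generate $\so(V)$. This proves the claim.

The map $Z\mapsto\nabla_Z\nabla^{r-1}R$ is now non-zero and $\so(V)$-equivariant. By complete reducibility it has an equivariant left inverse $\Psi$, which extends to a parallel tensor field. The vector field $X=\Psi(\nabla^{r-1}R)$ satisfies $\nabla X={\rm Id}$. It is homothetic, so its flow preserves $\nabla$ and the $(1,r+3)$-tensor $P$. But $\mathcal L_XP=\nabla_XP+(r+2)P=(r+2)P$, which is a contradiction.\fin

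\subsection{Splitting off the symmetric factor}

\begin{prop}\label{split}
A $k$-symmetric Lorentzian manifold with a parallel null vector field $\ell$ is locally the product of a locally symmetric Riemannian manifold and a pp-wave.
\end{prop}
\proof Work in a small neighbourhood where $\ell=du$ and the level sets of $u$ are connected.

\step{Step 1: the projector.} The bundle $Q$ inherits a metric connection. A spacelike hypersurface $\Sigma$ of a level set of $u$ has $T\Sigma\cong Q$ as bundles with metric and connection. So $\Sigma$ has curvature $R^0$ and is $k$-symmetric, hence locally symmetric. Thus $R^0$ is parallel in the directions of $\ell^\perp$.

Let $\h\subset\so(Q)$ be the span of the values of $R^0$. By the de Rham decomposition of $\Sigma$,
$$
Q=Q_0\oplus Q_1\oplus\dots\oplus Q_q ,
$$
where $\h$ annihilates $Q_0$ and the remaining summands are pairwise inequivalent, non-trivial, irreducible $\h$-modules. The Ricci tensor of $R^0$ vanishes on $Q_0$ and is a non-zero multiple of the identity on each of the other summands.

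The Ricci endomorphism ${\rm Ric}$ of $\M$ kills $\ell$, takes values in $\ell^\perp$, and induces on $Q$ that of $R^0$. The coefficients of its characteristic polynomial depend only on $u$ and have finite order, so they are polynomials in $u$. Write this characteristic polynomial as $t^\mu\chi(t)$ with $\chi(0)=p(u)\not\equiv0$. On the dense open set where $p\neq0$,
$$
\pi=\big(1-p^{-1}\chi({\rm Ric})\big)^\mu
$$
is the spectral projector for the non-zero eigenvalues. It is the orthogonal projector onto a spacelike subbundle $E\subset\ell^\perp$, which maps isomorphically onto $Q_1\oplus\dots\oplus Q_q$. We write $E=\bigoplus E_a$ accordingly and regard $\h$ as a subalgebra of $\so(E)\subset\so(V)$.

Call a tensor field $T$ {\em admissible} if $p^iT$ has finite order for some $i$. Admissible fields are $D$-nilpotent, and they are closed under products, contractions and $\nabla$. The field $\pi$ is admissible.

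\step{Step 2: $\h$ annihilates every admissible field.} The space $\h$ is spanned by eigenvectors $\omega_0$ of $R^0$ with eigenvalues $b\neq0$. If $\tilde\omega\in\Lambda^2\ell^\perp$ lifts $\omega_0$, then $\omega=R(\tilde\omega)/b$ also lifts it, and $R(\omega)=b\,\omega$. By Lemma \ref{D}(ii), the semisimple part $\omega_s$ annihilates all admissible fields. In particular it commutes with $\pi$. It kills $\ell$ and induces $\omega_0$ on $Q$, so it is nilpotent on $E^\perp$, and hence zero there. Therefore $\omega_s=\omega_0\in\so(E)$.

\step{Step 3: the derivative of $\pi$.} For a section $\nu$ of $E^\perp$, the map $Z\mapsto\pi\nabla_Z\nu=-(\nabla_Z\pi)\nu$ is $\h$-equivariant by Step 2. It therefore vanishes on $E^\perp$ and preserves each $E_a$. If $\nu$ is a section of $E^\perp\cap\ell^\perp$, it vanishes on $E$ too, because $Q_0$ is parallel along $\ell^\perp$. So there is an endomorphism $K$ of $E$, commuting with $\h$, such that
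\be
\pi\nabla_Z\nu=du(\nu)\,K\pi Z,\qquad (1-\pi)\nabla_ZY=-\la K\pi Z,Y\ra\,\ell \label{K}
\ee
for sections $\nu$ of $E^\perp$ and $Y$ of $E$. In particular $E^\perp$ is autoparallel.

The field $K\pi$ is admissible, since its product with the parallel form $du$ is. Differentiate $K$ with the connection $\pi\nabla$ of $E$. For $Y\in E$, the derivative $\nabla_YK$ commutes with $\h$, because $\h$ is parallel along $\ell^\perp$. By Step 2, the map $Y\mapsto\nabla_YK$ is also equivariant. Since $\h E=E$, it vanishes.

Now let $du(\nu)=1$, and let $X,Y$ be sections of $E$. From (\ref{K}),
\be
\pi R(X,Y)\nu=(\nabla_XK)Y-(\nabla_YK)X=0,\qquad \pi R(\nu,Y)\nu=(\nabla_\nu K+K^2)Y. \label{cod}
\ee
Let $R_E$ be the restriction of $R$ to four arguments in $E$. The second Bianchi identity, (\ref{K}) and the first equation of (\ref{cod}) give
\be
(\nabla_\nu R_E)(X,Y)=-R_E(KX,Y)-R_E(X,KY). \label{evol}
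\ee

\step{Step 4: $K$ is skew.} Take a geodesic tangent to $E^\perp$ and parametrized by $u$. The bundle $E$ is parallel along it. In a parallel frame, $R_E$ is a polynomial in $u$, and by (\ref{cod}) $\dot K+K^2$ is a symmetric polynomial matrix. By (\ref{evol}), $R_E(JX,JY)$ is constant if $\dot J=KJ$. So $\h$, and with it each $E_a$, is constant along the geodesic.

On $E_a$, Schur's lemma gives $K=\theta+\Phi$ with $\theta$ a scalar and $\Phi$ skew. Since $\Phi$ commutes with $\h$, pair symmetry shows that it drops out of (\ref{evol}). Hence on $E_a$ the tensor $R_E$ is a constant tensor times a non-zero polynomial $\rho(u)$, with $\dot\rho=-2\theta\rho$.

The skew part of $\dot K+K^2$ gives $\dot\Phi+2\theta\Phi=0$, so $\Phi$ is $\rho$ times a constant matrix. The symmetric part then shows that $\dot\theta+\theta^2$ is a polynomial. But if $\delta=\deg\rho$, then at infinity
$$
\dot\theta+\theta^2=\Big(\frac\delta2+\frac{\delta^2}4\Big)u^{-2}+O(u^{-3}).
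$$
So $\delta=0$ and $\theta=0$. Thus $K$ is skew and $R_E$ is constant along the geodesic. In particular $p$ is constant, and $\pi$ has finite order on the whole neighbourhood.

\step{Step 5: $K=0$.} Let $\gamma$ be any geodesic with $du(\dot\gamma)=1$, and let $y$ be the class of $\pi\dot\gamma$ in $Q$. In a parallel frame $y$ is a polynomial, and $\dot y=-Ky$ by (\ref{K}). As $K$ is skew, $|y|$ is constant. Hence $y$ is constant and $Ky=0$. The initial value of $\pi\dot\gamma$ is arbitrary in $E$, so $K=0$.

Thus $E$ is parallel and the metric is locally a product. The factor tangent to $E$ is Riemannian and locally symmetric. The other factor has $R^0=0$, so it is a pp-wave by Lemma \ref{screen}.\fin

\subsection{The two algebraic types}

In this subsection (\ref{rec}) holds with $k\geq2$. For Riemannian metrics the next result is proved in \cite{S26} by a different argument.

\begin{prop}\label{rankone}
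Suppose that $R=\kappa\,\omega\otimes\omega$ on an open set, where $\kappa\neq0$ and $\omega$ is the unit area element of a non-degenerate plane field $\Pi$. Then $\omega$ is parallel there.
\end{prop}
\proof Here $\N=\Pi^\perp$. Put $c(X)=\nabla_X\omega\in\N\wedge\Pi$, so that $c(X)T=-\omega C_TX$ for $T\in\N$.

Write $k=2j+i$ with $i\in\{1,2\}$. The tensor $D^j\nabla^iR$ is an alternation of $A\otimes R$. So the class of $\nabla^iR$ in $(V^*)^{\otimes i}\otimes(W/\R R)$ is $D$-nilpotent, with $\g=\R\omega$. By Lemma \ref{D}(ii), this class is annihilated by $\omega$.

If $i=1$, it is the class of $\kappa(c\otimes\omega+\omega\otimes c)$, so $\omega\cdot c=0$. If $i=2$, the component of $\nabla^2R(X,X)$ in $(\N\wedge\Pi)^{\otimes2}$ is $2\kappa\,c(X)\otimes c(X)$. This determines the linear map $c$ up to sign, so $e^{t\omega}c=\pm c$, and again $\omega\cdot c=0$.

Each $C_T$ therefore commutes with $\omega|_\Pi$. The commutant is $\mathbb C$ or $\R\times\R$, and contains no non-zero nilpotent element. Lemma \ref{nullity} gives $C_T=0$, that is, $c=0$.\fin

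The last step of the next proof uses rational functions along a geodesic, as does the Riemannian argument of \cite{S26}.

\begin{prop}\label{typeN}
Suppose that, on an open set, $R$ is non-zero, of type N and of constant rank. Then its null line $\R\ell$ is parallel there.
\end{prop}
\proof Put $\sigma(X)=\nabla_X\ell\bmod\ell\in Q$, and suppose that $\sigma\neq0$ at some point. We shrink the open set whenever needed. Regard $B$ as a map on $\ell^\perp$, so that $\N=\ker B$.

\step{Step 1: two cases.} For a section $q$ of $\ell^\perp$ we have
$$
\nabla_X(\ell\wedge q)\equiv\sigma(X)\wedge q-\la\sigma(X),q\ra\,\ell\wedge\lb \pmod{\n}.
$$
The second Bianchi identity on $(\lb,X,Y)$, with $X,Y\in\ell^\perp$, thus gives
$$
\sigma(X)\wedge BY=\sigma(Y)\wedge BX,\qquad \la\sigma(X),BY\ra=\la\sigma(Y),BX\ra .
$$
These equations force $\sigma(\N)=0$. So $\sigma=MB$ on $\ell^\perp$ for a linear map $M:I={\rm im}\,B\to Q$, and the component $M_I:I\to I$ of $M$ is symmetric. The map $M_IB$ is the restriction of $C_\ell$ to $\ell^\perp/\N\cong I$. By Lemma \ref{nullity} it is nilpotent, so $M_I$ is singular.

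If $\dim I\geq2$, the first equation shows that $M=M_I$ and that its eigenvalues satisfy $m_i+m_j=0$ for $i\neq j$. One of them is zero, so $M=0$. If $\dim I=1$, then $M_I=0$. Two cases remain:
\begin{itemize}
\item[(a)] $\sigma(\ell^\perp)=0$ and $\sigma\neq0$;
\item[(b)] $R=b\,(\ell\wedge e)\otimes(\ell\wedge e)$ with $e$ a unit vector in $\ell^\perp$, and $s=\sigma(e)$ is non-zero and orthogonal to $e$.
\end{itemize}

\step{Step 2: a foliation.} In both cases we find an autoparallel hyperplane distribution $\Hh\supset\N$ such that $R(\Hh,\Hh)=0$ and $\sigma(\Hh)=0$. In case (a), take $\Hh=\ell^\perp$.

In case (b), lift $s$ to $\N$. Then $\la C_se,\ell\ra=-|s|^2\neq0$. A linear space of nilpotent $2\times2$ matrices has dimension at most one, so every $C_T$ is a multiple of $C_s$. Let $\Hh$ be the preimage in $T\M$ of $\ker C_s={\rm im}\,C_s$. It differs from $\ell^\perp$, so after adding a multiple of $\ell$ to $e$ we have $\Hh=e^\perp$.

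For sections $T$ of $\N$, we now have $\nabla_XT\in\Hh$ for all $X$, and $\nabla_XT\in\N$ for $X\in\Hh$. The first fact gives $\nabla_Xe\in\N^\perp\cap e^\perp=\R\ell$; write $\nabla_Xe=\tau(X)\ell$. The second gives $\nabla_X\ell\in\N\cap\N^\perp=\R\ell$ for $X\in\Hh$. For $Y\in\Hh$ we then get $R(e,Y)e\equiv\tau(Y)s$ modulo $\ell$. The left side is a multiple of $\ell$, so $\tau(\Hh)=0$. Thus $e$ is parallel along $\Hh$, and $\Hh$ is autoparallel. Clearly $R(\Hh,\Hh)=0$.

\step{Step 3: coordinates.} The connection is flat along the leaves of $\Hh$. Choose a null frame $(\ell,\lb,e_i)$ that is parallel along the leaves, with $e_1=e$ in case (b). Exactly one frame vector $\eta$ is transverse to $\Hh$: it is $\lb$ in case (a) and $e$ in case (b). The others commute, so they are the fields $\p_a=\p/\p y^a$ of a chart $(u,y^a)$ with $\Hh=\ker du$. Write
$$
\p_u=f\eta+\sum w^a\p_a,\qquad f\neq0,
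$$
and let $\Gamma$ be the $\so(V)$-valued matrix of $\nabla_{\p_u}$ in the frame. The torsion and curvature equations are
\be
\nabla_{\p_a}\p_u=\Gamma\p_a,\qquad \p_a\Gamma=R(\p_a,\p_u)=fR(\p_a,\eta). \label{struct}
\ee
As $R$ kills $\ell$, the vector $\Gamma\ell$ depends only on $u$. Its component $s_0$ in ${\rm span}(e_i)$ is non-zero. In case (b), $s_0\perp e_1$, and a rotation of the frame depending only on $u$ makes $s_0$ proportional to $e_2$.

Let $T=\ell$ in case (a) and $T=e_2$ in case (b), and let $v$ be the coordinate $y^a$ with $\p_v=T$. Since $T\in\N$, equation (\ref{struct}) shows that $\Gamma$ is independent of $v$ and that the components of $Z=\Gamma T$ depend only on $u$. Moreover $Z\in\Hh$. By (\ref{struct}) again, $f$ and the components of $R$ are independent of $v$, and $w^a=vZ^a+w_0^a$ with $w_0^a$ independent of $v$. On frame components of tensors,
\be
\nabla_{\p_a}=\p_a,\qquad \nabla_\eta=f^{-1}\Big(\p_u-vZ-\sum w_0^a\p_a+\Gamma\Big). \label{nabla}
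\ee

\step{Step 4: an ordinary differential equation.} Grade $W=W_0\oplus\dots\oplus W_4$ by placing a frame monomial in $W_i$ when the number of its factors $\lb$ minus the number of its factors $\ell$ is $i-2$. Then $R\in W_0$. The part of $\Gamma$ that raises this degree is the element $\nu\in\R\,\lb\wedge s_0$ with $\nu\ell=s_0$. It raises the degree by one and is constant on each leaf. By $\mathfrak{sl}_2$ theory, $\nu^i$ is injective on $W_0$ for $i\leq4$.

Evaluate the derivative arguments of $\nabla^jR$ on frame vectors. The results are $W$-valued polynomials in $v$, which we grade by the degree in $v$ plus the degree in $W$. In (\ref{nabla}), only two terms raise this total degree, each by one: $vZ$, and $\nu$ acting on $W$. By induction, all components of $\nabla^jR$ have degree at most $j$, and the part of degree $j$ of $\nabla^jR(\eta,\dots,\eta)$ is
\be
\big(f^{-1}(\nu-vZ)\big)^jR. \label{top}
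\ee
Here $v$ is treated as a constant, because the $\p_v$-component of $vZ$ does not raise the degree.

By (\ref{rec}), for $j=k$ each coefficient of $v$ in (\ref{top}) is a multiple of $R$. Restrict to an integral curve of $-Z$, with parameter $z$; it is a geodesic in a leaf. There we obtain $\big(f^{-1}(\nu+d/dz)\big)^kR=\alpha(z)R$ for some function $\alpha$. Put $\Delta=f^{-1}d/dz$. Conjugation by $e^{z\nu}$ turns this equation into $(\Delta^k-\alpha)(e^{z\nu}R)=0$. Taking components in $W_i$, we find that a non-vanishing component $b$ of $R$ satisfies
\be
\Delta^k(z^ib)=\alpha\,z^ib,\qquad i=0,\dots,4. \label{ode}
\ee
These equations are unchanged by a translation of $z$.

\step{Step 5: case (a) is impossible.} Here $f=\la\p_u,\ell\ra$. By (\ref{struct}), $df/dz=-\la\Gamma Z,\ell\ra=|s_0|^2$. After translating $z$, the operator $\Delta$ is a constant multiple of $d/dt$, where $t=z^2$. Both $b$ and $tb$ solve (\ref{ode}), so $d^{k-1}b/dt^{k-1}=0$, and hence $\alpha=0$. Then $b$ and $zb$ are both polynomials in $t$. This makes $z$ a rational function of $z^2$ on an interval, which is absurd.

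\step{Step 6: case (b) is impossible.} Here $f=\la\p_u,e\ra$, and (\ref{struct}) gives
$$
f''=f\la R(Z,e)Z,e\ra=\pm\la Z,\ell\ra^2\,b\,f .
$$
The number $\la Z,\ell\ra=-\la T,s_0\ra$ is non-zero and constant along the curve. So $b$ is a non-zero constant multiple of $f''/f$.

For $i=1,2$, the $W_i$-component of $\nabla^iR(\eta,\dots,\eta)$ is $f^{-i}\nu^iR$, by (\ref{top}). Evaluate (\ref{rec}) on $k-i$ arguments $Z$ followed by $i$ arguments $\eta$. This shows that the $(k-i)$th $z$-derivative of that component vanishes. Therefore $b/f$ and $b/f^2$ are non-zero polynomials, and $f$ and $b$ are rational.

Let $f\sim c\,z^{-m}$ at infinity. Since $b=O(z^{-2})$ and $b/f$ is a non-zero polynomial, $m\geq2$. It follows that $b\sim c'z^{-2}$ with $c'\neq0$. For a rational function $y$ of degree $d$,
$$
\frac{\Delta^ky}{y}=c^{-k}\prod_{j=0}^{k-1}\big(d+j(m-1)\big)\,z^{k(m-1)}+\mbox{terms of lower order}.
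$$
The product vanishes for $y=z^2b$, where $d=0$, and does not vanish for $y=z^3b$, where $d=1$. But by (\ref{ode}) both quotients equal $\alpha$. This contradiction ends the proof.\fin

\subsection{pp-waves}

Consider (\ref{pp}) on a coordinate box, and let $B$ now denote the Hessian of $H$ in $x$. The forms $du\wedge dx^i$ are parallel. So (\ref{rec}) says that the scalar functions $B_{ij}$ satisfy $\nabla^kB_{ij}=B_{ij}A$.

Introduce auxiliary variables $y\in\R^{n-2}$ and the vector fields
$$
X_0=\p_u+y\cdot\p_x+({\rm grad}_xH)\cdot\p_y,\qquad X_i=\p/\p x^i .
$$
Modulo $\p_v$, the vectors $w_0=\p_u+y\cdot\p_x$ and $w_i=\p/\p x^i$ are parallel along the flows of all these fields. Also, the covariant derivatives of a function $\phi(u,x)$ annihilate $\p_v$ in every argument. Hence
$$
X_{i_1}\cdots X_{i_j}\phi=\nabla^j\phi(w_{i_1},\dots,w_{i_j}).
$$
Thus a function of finite order is killed by all sufficiently long words in the $X$'s. Under (\ref{rec}), every word of length $k$ maps the matrix $B$ to a pointwise multiple of $B$.

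For constant $w\in\R^{n-2}$ put $\p_w=w\cdot\p_x$. On functions of $(u,x)$, the operator
$$
L_w=(Bw)\cdot\p_x
$$
coincides with $[[\p_w,X_0],X_0]$, which is a combination of words of length three.

The next lemma extends the last step of Galaev's proof for $k=3$ \cite{Ga}.

\begin{lemma}\label{degree}
Let $j\geq2$. If all $x$-derivatives of $H$ of order $j$ are functions of finite order, then $H$ is a polynomial in $x$ of degree at most $j$.
\end{lemma}
\proof Using the words in $X_1,\dots,X_{n-2}$, we see that $H$ is a polynomial in $x$, say of degree $d$. Suppose that $d>j$. The vector $\phi=\p_w^{d-2}{\rm grad}_xH$ is affine in $x$, and its components have finite order. Its Jacobian $S=\p_w^{d-2}B$ is symmetric and depends only on $u$. The operator
$$
\phi\cdot\p_x=({\rm ad}\,\p_w)^{d-3}L_w
$$
acts as a combination of words of length $d$. So $S^i\phi=(\phi\cdot\p_x)^i\phi=0$ for large $i$. Differentiating gives $S^{i+1}=0$, and hence $S=0$. Thus $\p_w^dH=0$ for all $w$, which contradicts the choice of $d$.\fin

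\begin{lemma}\label{pprec}
Let the pp-wave satisfy (\ref{rec}) with $k\geq2$, and suppose that $H$ is not quadratic in $x$. Then, on some non-empty open set, $B=b\,e\otimes e$ with $b\neq0$ and $e$ a constant unit vector.
\end{lemma}
\proof Pass to a box on which $B$ has constant positive rank and $\p_x^3H\neq0$. We shrink it further when needed. The first two steps show that either the conclusion holds, or
\be
B=b\,e\otimes e+G(u),\qquad \la Ge,e\ra=0, \label{form}
\ee
where $e=e(u)$ is a unit vector and $b$ is a polynomial of degree $m\geq1$ in $z=e\cdot x$, with coefficients depending on $u$.

\step{Step 1: $B$ has rank one.} Write $B=b\,e\otimes e$ with $|e|=1$. By Lemma \ref{nullity}, $\N$ is autoparallel and each $C_T$ vanishes on the line $\ell^\perp/\N$. So $e$ is independent of $x$. If it is constant, we are done.

Otherwise we may assume $e'\neq0$. Apply $k-1$ derivatives in $x$ to
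$$
X_0B=(X_0b)\,e\otimes e+b\,(e\otimes e)' .
$$
The result must be a multiple of $e\otimes e$, so $\p_x^{k-1}b=0$. The symmetry of $\p_x^3H$ shows that $b$ depends on $x$ only through $z$. This gives (\ref{form}) with $G=0$.

\step{Step 2: $B$ has rank at least two.} Now $\xi\wedge R=0$ forces $\xi$ to be proportional to $du$. By Lemma \ref{kai}, $A(\dots,w_i)=0$ for $i\geq1$, so the third $x$-derivatives of $H$ have finite order. By Lemma \ref{degree}, $H$ is cubic in $x$. Thus $B=\Theta(x)+B_0(u)$, where $\Theta=\p_x^3H$ is a symmetric 3-tensor depending on $u$, and $\Theta(x)$ is the matrix obtained by inserting $x$.

Give $u$, $x$ and $y$ the weights $0$, $2$ and $3$. The part of highest weight of $X_0$ is $\hat X=y\cdot\p_x+\frac12\Theta(x)x\cdot\p_y$. Fix $u$ and restrict $x,y$ to $P=(\ker\Theta)^\perp$, on which $x\mapsto\Theta(x)$ is injective. We claim that $r=\dim P$ equals one.

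If $k=2$, the part of highest weight of $B\wedge X_0^2B=0$ shows that $\Theta(x)x$ is parallel to $x$. Every point of the unit sphere of $P$ is then critical for the cubic form. If $r\geq2$, this odd form is constant on the sphere and so is zero, which is impossible.

If $k\geq3$, use $B\wedge X_0^{k-3}L_wB=0$ and put $\zeta=\hat X^{k-3}x$. The part of highest weight shows that $\Theta(\zeta)w$ is parallel to $x$ for every $w$. So, for $x\neq0$, $\Theta(\zeta)$ is a multiple of $x\otimes x$.

The map $\zeta$ is not identically zero. Indeed, maximizing the cubic form on the sphere and rescaling gives $x_0\in P\setminus\{0\}$ with $\Theta(x_0)x_0=2x_0$. Then $x=6x_0/t^2$, $y=\dot x$ is an integral curve of $\hat X$ on which $\zeta\neq0$. Hence $x\otimes x$ lies in the $r$-dimensional space $\Theta(P)$ for all $x$ in an open subset of $P$. This gives $r(r+1)/2\leq r$, so $r=1$.

Therefore $\Theta$ is a multiple of $e\otimes e\otimes e$, and (\ref{form}) holds with $m=1$.

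\step{Step 3: $e$ is constant and $G=0$.} Give $u$, $x$ and $y$ the weights $0$, $2$ and $m+2$. The part of highest weight of $X_0$ is $\hat X=y\cdot\p_x+c(u)z^{m+1}e\cdot\p_y$ with $c\neq0$, and it has weight $m$. This field has a complex integral curve on which $z^m$ is a non-zero multiple of $t^{-2}$. So $\hat X^jz^m\neq0$, and $b_j=X_0^jb$ has top weight exactly $(j+2)m$.

Condition (\ref{rec}) gives
$$
\Big(\sum_{i=0}^k\binom ki\,b_{k-i}\,(e\otimes e)^{(i)}+G^{(k)}\Big)\wedge\big(b\,e\otimes e+G\big)=0 .
$$
The only term that can reach weight $(k+3)m$ is $k\,b_{k-1}b\,(e\otimes e)'\wedge(e\otimes e)$. Hence $e$ is constant. After this, the only term that can reach weight $(k+2)m$ is $b_k\,(e\otimes e)\wedge G$. Hence $G=0$.\fin

\section{Main results}

We can now assemble the classification, beginning with $A=0$.

\begin{theorem}\label{symm}
Let $(\M,g)$ be a Lorentzian manifold that is not locally symmetric, and let $k\geq2$. Then $\nabla^kR=0$ if and only if $(\M,g)$ is locally isometric to the product of a Riemannian symmetric space (possibly a point) and a plane wave
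$$
2\,du\,dv+2\sum a_{ij}(u)x^ix^j\,du^2+|dx|^2 ,
$$
whose profile $a(u)$ is a non-constant polynomial of degree at most $k-1$.
\end{theorem}
\proof Such products are $k$-symmetric. Conversely, by Propositions \ref{null} and \ref{split}, the manifold is locally the product of a Riemannian symmetric space and a $k$-symmetric pp-wave. The functions $B_{ij}$ of the latter have finite order. By Lemma \ref{degree} with $j=2$, the function $H$ is quadratic in $x$, so the pp-wave is a plane wave. Then $\nabla^kR=0$ means $a^{(k)}=0$. The profile is not constant, because the last non-zero derivative of $R$ is parallel and so vanishes nowhere.\fin

\begin{coro}\label{global}
Let $(\M,g)$ be $k$-symmetric and not locally symmetric.
\begin{enumerate}
\item If $\M$ is simply connected, it has a parallel null vector field. Thus Conjecture 1 of \cite{S08} holds.
\item If it is also geodesically complete, it is globally isometric to a product as in Theorem \ref{symm}.
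\item $\M$ is not compact.
\end{enumerate}
\end{coro}
\proof Let $\nabla^rR$ be the last non-zero derivative. In the local model it is $\ell^{\otimes r}$ times a tensor of type N, whose matrix $B_r$ is a constant multiple of $a^{(r)}$. The normalization $|B_r|=1$ determines $\ell$ up to sign. So $\ell$ is a global parallel field on $\M$ or on a double cover, which proves (i).

For (ii) we argue as in \cite{BSS}. The models are analytic, simply connected and complete, the geodesic equation of a plane wave being linear in $x$. Hence $(\M,g)$ is analytic. A local isometry between two complete, simply connected, analytic manifolds extends to a global one \cite[Ch.~VI, \S6]{KN}.

For (iii), consider on the double cover the function
$$
\sum_{i,j}(B_r)_{ij}\,\big(\nabla^{r-1}R(\lb,\dots,\lb)\big)(\lb,e_i,\lb,e_j).
$$
The local model shows that it does not depend on the null frame completing $\ell$, and that it is a non-constant affine function of $u$. It therefore has no critical point.\fin

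The remaining solutions of (\ref{rec}) are described by the following theorem.

\begin{theorem}\label{recurrent}
Let $(\M,g)$ be a Lorentzian manifold satisfying (\ref{rec}) for some $k\geq1$, with $\nabla^kR\not\equiv0$. Then one of the following descriptions is valid in a neighbourhood of every point, and it is the same description at all points:
\begin{enumerate}
\item $g$ is the product of a surface and a flat space, either factor being the Lorentzian one;
\item $g$ is a pp-wave (\ref{pp}) with $H=H(u,x^1)$;
\item $g$ is a plane wave whose profile satisfies $a^{(k)}=\alpha\,a$ for a scalar function $\alpha(u)$.
\end{enumerate}
Conversely, the metrics (iii) satisfy (\ref{rec}) with $A=\alpha\,du^{\otimes k}$. The metrics (i) and (ii) satisfy (\ref{rec}) for every $k$ wherever $R\neq0$.
\end{theorem}
\proof Choose an open set $O$ on which $A\neq0$ and $R$ has constant positive rank. By Lemma \ref{kai}, at each point of $O$ there is $\xi\neq0$ with $\xi\wedge R=0$. If $k=1$, differentiating (\ref{rec}) gives an equation of the same kind with $k=2$, so the results proved for $k\geq2$ are available in all cases. In particular $R$ is $D$-nilpotent, and Lemma \ref{alg} applies. Its two alternatives are distinguished by whether the scalar curvature vanishes. After shrinking $O$, the same one holds throughout $O$.

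Suppose that $R=\kappa\,\omega\otimes\omega$ with $\omega$ non-degenerate. By Proposition \ref{rankone}, the bundle $\U$ of Lemma \ref{U} is spanned by $\omega\otimes\omega$ over $O$. As $\U$ is parallel and $\M$ is connected, it has this form everywhere. The corresponding plane field is parallel and carries all the curvature. This gives (i).

Suppose instead that $R$ is of type N on $O$. By Proposition \ref{typeN}, over $O$ all elements of $\U$ are of type N relative to one null line. By parallel transport the same holds at every point of $\M$. The line is determined by $\U$, so it is parallel. Since $R(\cdot,\cdot)\ell=0$, it is locally spanned by a parallel vector field. Thus $g$ is a pp-wave near every point.

If $H$ is quadratic in $x$ in every chart, the metric is a plane wave and (\ref{rec}) gives (iii). Otherwise Lemma \ref{pprec} shows that $\U$ is spanned by a tensor $(\ell\wedge e)\otimes(\ell\wedge e)$ on some open set, and hence everywhere. In each chart we then have $B=b\,e\otimes e$ with $e$ constant. Rotating $e$ into the $x^1$ direction and removing the terms linear in the other variables gives (ii).

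For the converse, in cases (i) and (ii) $R$ is a function times a parallel tensor. Case (iii) follows from the expression of $\nabla^kR$ for a plane wave.\fin

Call a manifold {\em recurrent} if $R$ is locally a function times a parallel tensor, so that $\nabla R=A\otimes R$ wherever $R\neq0$.

\begin{coro}\label{conj2}
A simply connected $k$-recurrent Lorentzian manifold without a parallel null vector field is locally symmetric or locally the product of a surface and a flat space. In particular it is recurrent, and Conjecture 2 of \cite{S08} holds.
\end{coro}
\proof If $\nabla^kR=0$, apply Corollary \ref{global}(i). In cases (ii) and (iii) of Theorem \ref{recurrent} there is a parallel null line bundle whose induced connection is flat. On a simply connected manifold it has a non-zero parallel section. So only case (i) can occur.\fin

\noindent{\bf Remarks:}
\begin{enumerate}
\item The hypothesis of Corollary \ref{conj2} is weaker than the conjectured one, which excludes all recurrent null vector fields.
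\item The one-form of recurrence need not extend across the zeros of $R$, as noted for Riemannian metrics in \cite{S26}. Take $-dt^2+dx^2+(1+x^3)^2dy^2$ near $x=0$. The Gaussian curvature $\kappa=-6x/(1+x^3)$ of the spatial factor has a simple zero on $x=0$, where its Hessian also vanishes. So the metric is 2-recurrent, while $R=0$ and $\nabla R\neq0$ on $x=0$. It has no recurrent null vector field. Conjecture 2 must therefore be read with the above meaning of ``recurrent''.
\item Applying the two theorems to the product of a Riemannian manifold with $(\R,-dt^2)$ recovers the structure theorem of \cite{S26}, because a non-zero tensor of type N annihilates no timelike vector.
\end{enumerate}

\section{Further work and open problems}

We have not treated metrics of index greater than one. Lemma \ref{screen}, Proposition \ref{split} and Lemma \ref{degree} all rely on $Q$ being positive definite, and new examples may appear when it is not.

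Nor have we treated the analogues of (\ref{rec}) for the Weyl or the Ricci tensor alone, or the general linear equations of \cite{Kai,S23}, which involve the intermediate derivatives of $R$. Lemma \ref{D} applies to any tensor of finite order, so it remains available for conformal and Ricci $k$-symmetry.

Finally, one may ask whether Theorem \ref{symm} survives when $R$ is only required to be polynomial, of bounded degree, along geodesics. Our proof uses the antisymmetric parts of $\nabla^kR$ in an essential way and does not answer this question.

\end{document}
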